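# A short proof of the limit theorem for persistent homology of the Linial–Meshulam process, over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros determined the limiting persistent Betti numbers and persistence diagrams of the Linial–Meshulam process with real coefficients. We give a short elementary proof. The expected rank approximately satisfies a first-order differential equation, which we integrate. The proof needs no local weak limits, branching processes, spectral theory, leaf removal or fixed-point analysis, and it works over every field.

## 1. Introduction

Fix $k\ge1$ and a field $\mathbb F$. Call the $(k+1)$-subsets of $[n]$ *simplices* and the $k$-subsets *faces*. Give the simplices independent arrival times $t_\sigma$, uniform on $[0,n]$. Let $\mathcal Y_n(t)$ be the complex formed by the simplices with $t_\sigma\le t$ and all their subsets.

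Let $V$ be the $\mathbb F$-vector space with the faces as a basis, and put $N=\dim V=\binom nk$. Let $B(t)\subseteq Z(t)\subseteq C(t)\subseteq V$ be the spaces of $(k-1)$-dimensional boundaries, reduced cycles and chains of $\mathcal Y_n(t)$. The persistent Betti numbers are
$$\beta_n^{r,s}=\dim Z(r)-\dim\big(Z(r)\cap B(s)\big).$$
For $q\in(0,1]$ and $c\ge0$, let $\lambda_{q,c}=\max_{t\in[0,1]}\Lambda_{q,c}(t)$, where
$$\Lambda_{q,c}(t)=e^{-c(1-qt)^k}-\frac{c}{q(k+1)}\Big(1-(1-qt)^{k+1}-q(k+1)t(1-qt)^k\Big).$$

**Theorem 1.** *For every field $\mathbb F$ and all $r,s\ge0$, the ratio $\beta_n^{r,s}/N$ converges in probability to*
$$\hat\beta^{r,s}=\begin{cases}\lambda_{1,s}-e^{-r}\lambda_{e^{-r},\,s-r}&\text{if } r<s,\\ \lambda_{1,s}-e^{-r}&\text{if } r\ge s.\end{cases}$$

**Previous results.** For $\mathbb F=\mathbb R$ this is the main theorem of Mészáros [11, Theorem 1.1]. The case $r=s$ is equivalent to the Betti number formula of Linial and Peled [10].

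The proof in [11] identifies the local weak limit of a boundary submatrix as a Galton–Watson tree, using [9]. After a regularization step, it bounds the rank from below through spectral measures of operators on that tree, following Bordenave, Lelarge and Salez [3]. It bounds the rank from above by leaf removal on the matrix and on its transpose. A case analysis of a fixed-point equation shows that the bounds agree.

Hino and Kanazawa [7] have since proved analogous theorems for multiparameter complex processes. They also use local weak convergence and spectral analysis, and they work in characteristic zero.

**What is new.** Sections 2–4 replace all the steps just listed by two short lemmas and one integration, which yields both bounds. The only outside results used are the three textbook facts stated below. No estimate involves the field, so $\mathbb F$ may even depend on $n$. To my knowledge, Theorem 1 is new in positive characteristic for $k\ge2$, even when $r=s$.

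Section 5 gives short proofs, over any field, of the results on persistence diagrams [11, Theorems 1.2 and 1.3]. We neither use nor reprove the general rank theorem for locally tree-like matrices in [11].

**Borrowed ideas.** The reduction to a difference of two ranks is from [11]. Freezing a few random coordinates to destroy short linear relations is known as pinning. Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [5] used it over arbitrary fields for random matrices with prescribed degrees. The faces of a random simplex are not independent random coordinates, so we need a different version (Lemma 3) and a decorrelation statement (Lemma 4). The last step of Lemma 4 is a standard device for positively associated variables; see Newman [13]. Section 4 follows the adaptive interpolation method of Barbier and Macris [2], which was applied to sparse systems in [1]; see also Mourrat's Hamilton–Jacobi approach [12].

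**Tools.** Let $\omega$ be a random subset of a finite set, containing each $i$ independently with probability $p_i=1-e^{-\theta_i}$. For a real function $f$ of $\omega$, put $D_if=f(\omega\cup\{i\})-f(\omega)$. We use the following facts; see [4].

* *Russo's formula:* $\frac{\partial}{\partial\theta_i}\mathbb Ef=\mathbb E D_if$.
* *The Efron–Stein inequality:* $\operatorname{Var}f\le\sum_ip_i\,\mathbb E(D_if)^2\le\sum_i\theta_i\,\mathbb E(D_if)^2$.
* *Harris's inequality:* $\operatorname{Cov}(f,g)\ge0$ if $f$ and $g$ are increasing.

## 2. Reduction to one expectation

Write $\langle S\rangle$ for the span of a set $S$ of faces, and $S_\sigma$ for the set of the $k+1$ faces of a simplex $\sigma$. The boundary $\partial\sigma$ is a signed sum of the elements of $S_\sigma$.

For $r,c\ge0$, let $P$ and $Q$ be independent random sets of simplices as above, with $\theta=r/(n-k)$ for $P$ and $\theta=c/(n-k)$ for $Q$. Define
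$$W=W(r,c)=\sum_{\sigma\in P}\langle S_\sigma\rangle+\sum_{\sigma\in Q}\mathbb F\,\partial\sigma\ \subseteq V.$$
A permutation $\pi$ of $[n]$ acts linearly on $V$, sending $\tau$ to $\pm\pi\tau$ and $\partial\sigma$ to $\pm\partial(\pi\sigma)$. This action preserves the law of $W$. We refer to this fact as *symmetry*.

Call a face $\tau$ *frozen* if $\tau\in W$. Suppressing $n$ from the notation, put
$$F(r,c)=\frac{\mathbb E\operatorname{codim}W}{N},\qquad x(r,c)=\mathbb P(\tau\in W).$$
By symmetry, $x$ does not depend on $\tau$. Both functions are smooth, and $x$ is nondecreasing in $r$. For a set $S$ of faces, let
$$d(S)=\dim(W+\langle S\rangle)-\dim W=|S|-\dim(W\cap\langle S\rangle).$$

Each face lies in $n-k$ simplices, so $F(r,0)=e^{-r}$. There are $N(n-k)/(k+1)$ simplices, so Russo's formula and symmetry give
$$\partial_rF=-\frac{\mathbb E\,d(S_\sigma)}{k+1},\qquad \partial_cF=-\frac{\mathbb P(\partial\sigma\notin W)}{k+1}.\tag{1}$$
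In particular, $F$ is 1-Lipschitz in each variable.

Adding a simplex to $P$ or to $Q$ lowers $d(S)$ by an amount between $0$ and $k+1$. Thus $(D_id(S))^2\le-(k+1)D_id(S)$. The Efron–Stein inequality and Russo's formula give
$$\operatorname{Var}d(S)\le-(k+1)\,(r\partial_r+c\partial_c)\,\mathbb E\,d(S).\tag{2}$$
When $S$ is the set of all faces, $d(S)=\operatorname{codim}W$. Hence
$$\operatorname{Var}\big(N^{-1}\operatorname{codim}W\big)\le(k+1)(r+c)/N.\tag{3}$$

To describe the limit of $F$, define for $v\in[0,1]$
$$L(v)=\min_{a\in[0,1]}\Big(v(1-a)-\frac{1-a^{k+1}}{k+1}\Big).\tag{4}$$
The minimum is attained when $a^k=v$. The function $L$ is concave, being a minimum of affine functions.

**Proposition 2.** *For all $r,c\ge0$,*
$$\lim_{n\to\infty}F(r,c)=\Phi(r,c):=\max_{v\in[0,1]}\big(e^{-r-cv}+cL(v)\big).$$

*Proof of Theorem 1 from Proposition 2.* Let $r\le s<n$. Put $r_n=-(n-k)\log(1-r/n)$ and define $s_n$ in the same way. With parameters $(r_n,s_n-r_n)$, the pair $(P,P\cup Q)$ has the law of $(\{\sigma:t_\sigma\le r\},\{\sigma:t_\sigma\le s\})$. Replacing $Q$ by $P\cup Q$ does not change $W$. Hence $C(r)+B(s)$ has the law of $W(r_n,s_n-r_n)$.

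Since $r_n\to r$ and $s_n\to s$, Proposition 2, the Lipschitz bound and (3) give
$$N^{-1}\operatorname{codim}\big(C(r)+B(s)\big)\to\Phi\big(r,(s-r)_+\big)\quad\text{in probability}.\tag{5}$$
This also holds for $r>s$, because then $C(r)+B(s)=C(r)+B(r)$.

Boundaries are cycles, so $Z(r)\cap B(s)=C(r)\cap B(s)$. Also $0\le\dim C(r)-\dim Z(r)\le\binom n{k-1}=o(N)$. Therefore
$$\beta_n^{r,s}=\operatorname{codim}B(s)-\operatorname{codim}\big(C(r)+B(s)\big)+o(N).$$
As $C(0)=0$ almost surely, (5) shows that $\beta_n^{r,s}/N\to\Phi(0,s)-\Phi(r,(s-r)_+)$ in probability.

It remains to check that $\Phi(r,c)=q\lambda_{q,c}$ for $q=e^{-r}$. Writing $v=a^k$, we see that $\Phi(r,c)$ is the maximum over $a\in[0,1]$ of
$$\varphi(a)=qe^{-ca^k}+c\Big(a^k(1-a)-\frac{1-a^{k+1}}{k+1}\Big).$$
The derivative $\varphi'(a)=cka^{k-1}(1-a-qe^{-ca^k})$ is nonnegative on $[0,1-q]$. So the maximum is attained at some $a=1-qt$ with $t\in[0,1]$, and $\varphi(1-qt)=q\Lambda_{q,c}(t)$. ∎

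## 3. Two lemmas

For functions $f,g$ of $(r,c)$ that depend on $n$, write $f\approx g$ if
$$\lim_{n\to\infty}\int_0^T\!\!\int_0^T|f-g|\,dr\,dc=0\quad\text{for every }T>0.$$
Call a set $S$ of faces *clean* if $W\cap\langle S\rangle$ is spanned by the frozen faces in $S$. In that case $d(S)$ is the number of unfrozen faces in $S$.

**Lemma 3.** *If $S$ is a finite set of faces that does not depend on $n$, then $\mathbb P(S\text{ is clean})\approx1$.*

*Proof.* If $S$ is not clean, some vector of $W\cap\langle S\rangle$ has a nonzero coefficient at an unfrozen face $\tau\in S$. Then $\tau$ lies in $W+\langle S\setminus\{\tau\}\rangle$ but not in $W$. So fix $\tau\in S$, put $S'=S\setminus\{\tau\}$, and let
$$y(r,c)=\mathbb P\big(\tau\in W+\langle S'\rangle\big)\ge x(r,c).$$
It suffices to prove $y\approx x$. We may assume $S'\ne\emptyset$.

Fix $\delta>0$. Increasing $r$ to $r+\delta$ amounts to replacing $P$ by $P\cup P'$, where $P'$ is an independent random set of simplices with $\theta=\delta/(n-k)$. A *copy* of $S'$ is its image under a permutation of $[n]$ that fixes every vertex of $\tau$. A copy is *covered* if each of its faces lies in a simplex of $P'$. Let $\eta_n$ be the probability that no copy is covered. It does not depend on $(r,c)$.

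We claim that $\eta_n\to0$. Let $U=\{1,\dots,\lfloor n/2\rfloor\}$, which contains $\tau$ for large $n$. Every face of $S'$ has a vertex outside $\tau$. By sending the vertices of $S'$ outside $\tau$ to disjoint blocks of $U\setminus\tau$, we obtain $\Omega(n)$ copies inside $U$, no two of which share a face. For the faces $\tau'\subseteq U$, the events
$$\{\tau'\cup\{w\}\in P'\text{ for some }w\notin U\}$$
are independent, and each has probability at least $1-e^{-\delta/2}$. Hence $\eta_n\le\big(1-(1-e^{-\delta/2})^{|S'|}\big)^{\Omega(n)}\to0$.

Now condition on a value of $P'$ that covers some copy $S''$. Then $W(r+\delta,c)\supseteq W(r,c)+\langle S''\rangle$. By independence and symmetry, the latter space contains $\tau$ with conditional probability $y(r,c)$. Thus $x(r+\delta,c)\ge y(r,c)-\eta_n$. Since $0\le x\le1$, for every $c$ we get
$$\int_0^T(y-x)\,dr\le T\eta_n+\int_0^T\big(x(r+\delta,c)-x(r,c)\big)\,dr\le T\eta_n+\delta.$$
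Integrate over $c\in[0,T]$, let $n\to\infty$, and then let $\delta\to0$. ∎

**Lemma 4.** *For a simplex $\sigma$, we have $\mathbb P(\text{all faces of }\sigma\text{ are frozen})\approx x^{k+1}$.*

*Proof.* Let $g_\tau$ be the indicator that $\tau$ is frozen. It is an increasing function of $(P,Q)$. By symmetry, $\gamma=\operatorname{Cov}(g_\tau,g_{\tau'})$ is the same for all pairs with $|\tau\cap\tau'|=k-1$. The Harris and Cauchy–Schwarz inequalities give $0\le\gamma\le\operatorname{Var}g_\tau$.

We first show that $\gamma\approx0$. Fix $m$, and let $S$ consist of $m$ faces containing a common $(k-1)$-set. The variables $\sum_{\tau\in S}g_\tau$ and $m-d(S)$ take values in $[0,m]$ and agree when $S$ is clean. By Lemma 3,
$$m^2\gamma\le\operatorname{Var}\sum_{\tau\in S}g_\tau\approx\operatorname{Var}d(S).$$
The function $\mathbb E\,d(S)$ takes values in $[0,m]$ and is nonincreasing in $r$ and in $c$. So the right side of (2) has integral at most $2(k+1)T^2m$ over $[0,T]^2$. It follows that
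$$\limsup_{n\to\infty}\int_0^T\!\!\int_0^T\gamma\,dr\,dc\le\frac{2(k+1)T^2}{m}.$$
Since $m$ is arbitrary, $\gamma\approx0$.

Now let $g_0,\dots,g_k$ be the indicators for the faces of $\sigma$, and put $h_j=g_0\cdots g_{j-1}$. Both $h_j$ and $g_0+\dots+g_{j-1}-h_j$ are increasing functions of these indicators, hence of $(P,Q)$. Applying Harris's inequality to each of them and $g_j$ gives
$$0\le\operatorname{Cov}(h_j,g_j)\le j\gamma\qquad(1\le j\le k).$$
Thus $\mathbb Eh_{j+1}\approx x\,\mathbb Eh_j$, and by induction $\mathbb Eh_{k+1}\approx x^{k+1}$. ∎

## 4. Proof of Proposition 2

If $S_\sigma$ is clean, then $d(S_\sigma)$ counts the unfrozen faces of $\sigma$, and $\partial\sigma\in W$ exactly when all faces of $\sigma$ are frozen. So (1) and the two lemmas give
$$\varepsilon:=\big|\partial_rF+1-x\big|+\Big|\partial_cF+\frac{1-x^{k+1}}{k+1}\Big|\approx0.$$
For $v\in[0,1]$, the quantity $\partial_cF-v\,\partial_rF$ is within $\varepsilon$ of $v(1-x)-(1-x^{k+1})/(k+1)$. By (4),
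$$\partial_cF-v\,\partial_rF\ge L(v)-\varepsilon\qquad\text{for all }v\in[0,1],\tag{6}$$
$$\partial_cF-v\,\partial_rF\le L(v)+\varepsilon\qquad\text{for }v=x^k.\tag{7}$$

Fix $c$. Let $\rho$ be a $C^1$ function on $[0,c]$ with $\rho(0)=r$ and $0\le\rho'\le1$. Differentiating $F(\rho(u),c-u)$ and using $F(r,0)=e^{-r}$, we obtain
$$F(r,c)=e^{-\rho(c)}+\int_0^c\big(\partial_cF-\rho'(u)\,\partial_rF\big)(\rho(u),c-u)\,du.\tag{8}$$
Call $\int_0^c\varepsilon(\rho(u),c-u)\,du$ the *error* of $\rho$. We make two choices of $\rho$.

*Lower bound.* Fix $v\in[0,1]$ and take $\rho(u)=r+vu$, with error $R_v(r)$. By (6) and (8),
$$F(r,c)\ge e^{-r-cv}+cL(v)-R_v(r).\tag{9}$$

*Upper bound.* Let $\rho$ solve
$$\rho'(u)=x(\rho(u),c-u)^k,\qquad\rho(0)=r,$$
and denote its error by $R_*(r)$. Since $x$ is smooth and takes values in $[0,1]$, the solution exists on $[0,c]$ and depends smoothly on $r$. Write $\rho(c)=r+c\bar v$ with $\bar v\in[0,1]$. Jensen's inequality gives $\int_0^cL(\rho'(u))\,du\le cL(\bar v)$. By (7) and (8),
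$$F(r,c)\le e^{-r-c\bar v}+cL(\bar v)+R_*(r)\le\Phi(r,c)+R_*(r).\tag{10}$$

*The errors are small on average.* For the first choice, $\partial\rho(u)/\partial r=1$. For the second, since $x$ is nondecreasing in its first argument,
$$\frac{\partial\rho(u)}{\partial r}=\exp\Big(\int_0^u\big(\partial_r(x^k)\big)(\rho(w),c-w)\,dw\Big)\ge1.$$
In either case, substitute $z=\rho(u)$ for $r$ at each fixed $u$. For $R=R_v$ or $R=R_*$ and every $T$, this gives
$$\int_0^TR(r)\,dr\le\int_0^c\!\!\int_0^{T+c}\varepsilon(z,c-u)\,dz\,du\longrightarrow0.\tag{11}$$

Finally, fix $r_0\ge0$ and $\delta>0$, and let $v$ attain the maximum defining $\Phi(r_0,c)$. The functions $F$, $\Phi$ and $e^{-r-cv}$ are 1-Lipschitz in $r$. So (9) and (10) imply
$$|F(r_0,c)-\Phi(r_0,c)|\le2\delta+R_v(r)+R_*(r)\qquad\text{for all }r\in[r_0,r_0+\delta].$$
Average over this interval, let $n\to\infty$ using (11), and then let $\delta\to0$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

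## 5. Persistence diagrams

Let $\overline\Delta=\{(r,s):0\le r\le s\}$ and $\Delta=\{(r,s):0\le r<s\}$. Let $Z\subseteq V$ be the space of all cycles. The boundaries of the simplices containing the vertex $n$ form a basis of $Z$, so its dimension is
$$M=\binom{n-1}k=N\,\frac{n-k}{n}.$$
The *verbose persistence diagram* is the multiset of $M$ points (birth, death) in $\overline\Delta$ that has exactly $\dim(Z(r)\cap B(s))$ points in $[0,r]\times[0,s]$ for all $r,s$. It exists because any two flags in a vector space have a common adapted basis. Let $\xi_n$ be its empirical probability measure. The *persistence diagram* is the restriction of $\xi_n$ to $\Delta$.

**Theorem 5.** *There is a unique probability measure $\xi$ on $\overline\Delta$ with distribution function $G(r,s)=1-e^{-r}-\hat\beta^{r,s}$. Let $D$ be $\overline\Delta$ or $\Delta$. Let $f:D\to\mathbb R$ be continuous, with $|f(r,s)|\le Ke^{\alpha s}$ for some $K$ and some $0\le\alpha<1/(k+1)$. Then, over every field,*
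$$\int_Df\,d\xi_n\to\int_Df\,d\xi\quad\text{in probability}.$$
*In particular, $\xi_n|_D\to\xi|_D$ weakly in probability. Moreover, $\xi(\Delta)=1-\frac1{k+1}\sum_{j=1}^{k+1}\frac1j$.*

For $\mathbb F=\mathbb R$ and $f$ of polynomial growth, this is proved in [11] with the help of a tail bound from [6]. We use two direct estimates instead. The first rests on a comparison between a Betti number and the number of simplices whose addition lowers it, an idea used by Hiraoka and Shirai [8]. The second uses the promoting simplices of [11]. A linear bound on short lifetimes also appears, for multiparameter processes, in [7].

**Lemma 6.** *For all $n\ge k+2$ and $T,\delta>0$,*
$$\mathbb E\,\xi_n\{s>T\}\le e^{-T/(k+1)},\qquad\mathbb E\,\xi_n\{0<s-r\le\delta\}\le\delta.$$

*Proof.* Let $b(c)=\mathbb E\dim(Z/W(0,c))$. Since $Z$ is spanned by the boundaries of $M$ simplices, symmetry gives $b(c)\le M\,\mathbb P(\partial\sigma\notin W(0,c))$. By (1),
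$$b'(c)=-\frac N{k+1}\,\mathbb P\big(\partial\sigma\notin W(0,c)\big)\le-\frac n{n-k}\cdot\frac{b(c)}{k+1},\qquad b(0)=M.$$
For $T<n$, take $c=-(n-k)\log(1-T/n)\ge(n-k)T/n$. Then $\mathbb E\,\xi_n\{s>T\}=b(c)/M\le e^{-T/(k+1)}$. For $T\ge n$ the expectation is zero.

For the second bound, assume that the arrival times are distinct, which holds almost surely. Every death time is an arrival time $t_\sigma$. One point dies at $t_\sigma$ if $\partial\sigma\notin B(t_\sigma-)$, and none dies otherwise. Put $t_\tau=\min_{\sigma\supset\tau}t_\sigma$, and call $\sigma$ *promoting* if $t_\tau=t_\sigma$ for some face $\tau\subset\sigma$.

If $\sigma$ is promoting, then $\partial\sigma\in B(t_\sigma)\setminus Z(t_\sigma-)$. So the diagram contains the point $(t_\sigma,t_\sigma)$.

If $\sigma$ is not promoting, then $a=\max_{\tau\in S_\sigma}t_\tau<t_\sigma$. If a point dies at $t_\sigma$, then $\partial\sigma$ lies in $Z(a)\cap B(t_\sigma)$ but not in $B(t_\sigma-)$. So that point is born by time $a$.

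Hence the number of points with lifetime in $(0,\delta]$ is at most the number of pairs $\tau\subset\sigma$ with
$$0<t_\sigma-\min\{t_{\sigma'}:\sigma'\supset\tau,\ \sigma'\ne\sigma\}\le\delta.$$
The minimum is independent of $t_\sigma$, so each of the $N(n-k)=Mn$ pairs has this property with probability at most $\delta/n$. ∎

*Proof of Theorem 5.* By (5), $\dim Z(r)/N\to1-e^{-r}$ in probability. With Theorem 1, this shows that the distribution function of $\xi_n$ converges at each point, in probability and hence in mean, to $G$. The function $G$ is continuous because $\Phi$ is.

By Lemma 6, the measures $\mathbb E\xi_n$ are tight. They therefore converge weakly to a probability measure $\xi$ on $\overline\Delta$ with distribution function $G$, and $\xi$ inherits the tail bound of Lemma 6.

Put the $\xi_n$ on one probability space. Every subsequence has a further subsequence along which, almost surely, the distribution functions converge to $G$ at all rational points. Along it, $\xi_n\to\xi$ weakly almost surely. This proves the convergence for bounded continuous $f$ on $\overline\Delta$.

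Next let $f$ be bounded and continuous on $\Delta$. Multiply it by a continuous function of $s-r$, with values in $[0,1]$, that equals $0$ on $[0,\delta/2]$ and $1$ on $[\delta,\infty)$. The product extends continuously by zero to $\overline\Delta$, so the previous case applies to it. By Lemma 6, this cutoff changes $\int_\Delta f\,d\xi_n$ by at most $\delta\|f\|_\infty$ in mean. The change in $\int_\Delta f\,d\xi$ tends to zero with $\delta$ by dominated convergence. Letting $\delta\to0$ settles this case.

For unbounded $f$, the tail bound shows that $\mathbb E\int_{s>T}e^{\alpha s}\,d\xi_n\to0$ as $T\to\infty$, uniformly in $n$, and likewise for $\xi$. A continuous cutoff in $s$ thus reduces the claim to the bounded case.

Finally, the proof of Lemma 6 shows that the diagonal points correspond exactly to the promoting simplices. A given simplex is the first to arrive at each of $j$ specified faces of it with probability $1/(1+j(n-k-1))$. Since $\binom n{k+1}/M=n/(k+1)$, inclusion–exclusion gives
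$$\mathbb E\,\xi_n(\overline\Delta\setminus\Delta)=\frac n{k+1}\sum_{j=1}^{k+1}\frac{(-1)^{j-1}\binom{k+1}j}{1+j(n-k-1)}\longrightarrow\frac1{k+1}\sum_{j=1}^{k+1}\frac{(-1)^{j-1}}{j}\binom{k+1}j=\frac1{k+1}\sum_{j=1}^{k+1}\frac1j.$$
The case $f=1$, $D=\Delta$ now gives the value of $\xi(\Delta)$. ∎
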